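\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\arch}[1]{\langle #1 \rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Separating the Wilf classes of Catalan structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

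\begin{document}
\maketitle

\begin{abstract}
Albert and Bouvel partitioned the non-crossing matchings of size $n$ (equivalently, the 231-avoiding permutations) into roughly $\gamma^n$ \emph{cohorts}, where $\gamma\approx 2.4975$. They proved that members of a cohort are Wilf-equivalent, and conjectured the converse. We replace their sufficient condition by a necessary and sufficient one, in the form of a product formula, and deduce two partial converses. First, the number $w_n$ of Wilf classes has an exponential growth rate, which lies between $2.36$ and $\gamma$. Second, for each value of a simple Wilf-invariant called the defect, almost every cohort is an entire Wilf class. We also show that the largest cohort has $4^{n-o(n)}$ members, which disproves the conjecture that the cohort counted by the Motzkin numbers is the largest.
\end{abstract}

\section{Introduction}

Dyck paths, plane forests, non-crossing matchings (or arch systems) and 231-avoiding permutations are four descriptions of one partially ordered set, whose levels are counted by the Catalan numbers $\Cat_n$. Each element $A$ defines a principal class $\Av(A)$, consisting of the structures that do not contain $A$. Two elements are \emph{Wilf-equivalent} if their principal classes have the same enumeration. Let $w_n$ be the number of Wilf classes of size $n$. Thus $w_n$ is the number of different enumeration sequences of the permutation classes $\Av(231,\pi)$, for $\pi$ of size $n$ avoiding 231.

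Albert and Bouvel \cite{AB} defined an equivalence relation $\sim$ by four local rules, and called its classes \emph{cohorts}. Their main theorem says that $\sim$ implies Wilf-equivalence. It gives $w_n=O(n^{-3/2}\gamma^n)$ with $\gamma\approx 2.4975$. They verified the following statement by computer up to size 15.

\begin{conjecture}[\cite{AB}]
\label{co:AB}
Wilf-equivalent arch systems lie in the same cohort.
\end{conjecture}

Similar upper bounds, now known as Wilf collapses, have since been proved in many other permutation classes \cite{AL,AJO1,AJO2}. The opposite direction has been harder. Albert, Jel\'inek and Opler \cite{AJO1} point out, with reference to Conjecture~\ref{co:AB}, that no method was available for excluding accidental coincidences, and we know of no earlier exponential lower bound for $w_n$. So we ask:
\begin{quote}
\emph{How much coarser than $\sim$ can Wilf-equivalence be?}
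\end{quote}
Our first answer is Theorem~\ref{th:growth}:
\begin{quote}
\emph{The limit $\omega=\lim w_n^{1/n}$ exists, and $2.36<\omega\le\gamma\approx2.4975$. Moreover, $\omega=\gamma$ if and only if Conjecture~\ref{co:AB} is true.}
\end{quote}
The constant $2.36$ uses the values $w_1,\dots,w_{15}$ published in \cite{AB}. With no computer data the same proof gives $\omega>2.2$.

The second answer concerns individual cohorts. We attach to each arch system a non-negative integer, its \emph{defect}, which is preserved by Wilf-equivalence. The systems of size $n$ and defect $0$ form the \emph{main cohort} of \cite{AB}, which is shown there to be an entire Wilf class. Theorem~\ref{th:converse} treats every other defect:
\begin{quote}
\emph{For each $k\ge1$, all but a proportion $O(1/n)$ of the cohorts of size $n$ and defect $k$ are entire Wilf classes.}
\end{quote}
We do not settle Conjecture~\ref{co:AB} itself. We do settle, in the negative, the conjecture of \cite{AB} that the main cohort has more members than any other.

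Both answers depend on a formula for the generating function of $\Av(A)$. Mansour and Vainshtein \cite{MV} gave a recurrence for this function, and it was known in terms of Chebyshev polynomials for several special families of patterns \cite{CW,MV}. We show that, after the change of variable behind those formulas and a M\"obius transformation, it becomes a product with one factor for each node of the forest having at least three children. Each context into which an atom can be inserted then acts as a rational map. We prove that a large set of these maps generates a free monoid, and use the Mordell conjecture over function fields to pass from distinct maps to distinct values. The idea of this last step comes from the orbit counting of Hindes \cite{Hindes} and of Bell, Hindes and Zhong \cite{BHZ}, who use Faltings' theorem in the same way. Their results for rational maps assume simple and pairwise disjoint sets of critical values, which our maps do not have.

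Section~\ref{sec:def} fixes terminology and lists what we use from \cite{AB}. The product formula is proved in Section~\ref{sec:formula}. Sections~\ref{sec:converse} and~\ref{sec:growth}, which are independent of each other, contain the two converses. Section~\ref{sec:largest} deals with the largest cohort, and we close with some open problems.

\section{Arch systems, cohorts and skeletons}
\label{sec:def}

An \emph{arch system} of size $n$ is a non-crossing perfect matching of $2n$ points on a line. It \emph{contains} the systems obtained from it by deleting arches, and \emph{avoids} all others. We write $AB$ for concatenation, and $\arch{A}$ for the result of drawing one arch over $A$. A system $\arch{A}$ is an \emph{atom}, with \emph{contents} $A$. Every system is uniquely a concatenation of atoms. The single arch is denoted $\bullet$, and the nest of $n$ arches $N_n$. The generating function of $\Av(A)$ is $F_A(t)$, and $A\simeq B$ means that $F_A=F_B$. For the translation to the other Catalan structures see \cite[Section 2]{AB}.

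The relation $\sim$ is the equivalence relation generated by the rules
\begin{gather*}
A\sim B\Rightarrow\arch{A}\sim\arch{B},\qquad a\sim b\Rightarrow PaQ\sim PbQ,\\
PabQ\sim PbaQ,\qquad a\arch{bc}\sim\arch{ab}c,
\end{gather*}
in which capital letters are arch systems and each of $a,b,c$ is an atom or empty. The computation in \cite[Section 5.2]{AB} shows that $w_1,\dots,w_{15}$ are
\begin{equation}
\label{eq:data}
1,\ 1,\ 2,\ 4,\ 8,\ 16,\ 32,\ 67,\ 142,\ 307,\ 669,\ 1478,\ 3290,\ 7390,\ 16709.
\end{equation}
We also set $w_0=1$.

\begin{definition}
A \emph{family} of $A$ is the list of atoms whose concatenation is $A$, or is the contents of one of the arches of $A$. A family is \emph{large} if it has at least three members, and the members of large families are the \emph{branches} of $A$. The \emph{skeleton} of $A$ records, up to isomorphism, which branches belong to the same family and which lie inside which. The \emph{defect} of $A$ is the sum of $\binom{m-1}{2}$ over the large families, where $m$ is the number of members.
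\end{definition}

A system of defect $k$ has at most $3k$ branches, with equality exactly when every large family has three members. In particular there are finitely many skeletons of each defect.

Call an atom large if its contents consist of at least three atoms. It is shown in \cite[Section 5.1]{AB} that the cohort of an atom is determined by its size and the multiset of cohorts of its maximal large subatoms. The cohort of a large atom is determined by the multiset of cohorts of the atoms forming its contents. Since $A\sim B$ if and only if $\arch{A}\sim\arch{B}$, induction gives the following.

\begin{observation}
\label{ob:skeleton}
Two systems of the same size, with the same skeleton and with corresponding branches of equal sizes, lie in the same cohort.
\end{observation}

\section{The generating function of a principal class}
\label{sec:formula}

Put $t=q/(1+q)^2$. Then $\Q[[t]]=\Q[[q]]$, and the Catalan generating function is $C=1+q$. We encode $F_A$ by the series $v_A$ defined by
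\begin{equation}
\label{eq:v}
F_A=(1+q)\,\frac{1-v_A}{1-qv_A},\qquad\text{or equivalently}\qquad
\frac{qv_A}{1-qv_A}=\frac{q\,(C-F_A)}{1-q^2}.
\end{equation}
So $A\simeq B$ if and only if $v_A=v_B$. The empty system has $F_A=0$ and $v_A=1$, and for any other system $v_A$ is divisible by $q$.

For $m\ge2$ and indeterminates $v_1,\dots,v_m$, let $\Delta_m=\prod_{i<j}(1-qv_iv_j)$ and
\begin{gather}
\label{eq:P}
P_m=\Delta_m\sum_{i=1}^m\frac{(1-v_i)^{m-1}(1-qv_i)^{m-2}}{\prod_{j\ne i}(v_j-v_i)(1-qv_iv_j)},\\
Q_m=\Delta_m+q\,v_1\cdots v_mP_m,\qquad \Phi_m=P_m/Q_m.\notag
\end{gather}

\begin{lemma}
\label{le:P}
$P_m$ and $Q_m$ are polynomials in $q,v_1,\dots,v_m$, symmetric in the $v_i$, and:
\begin{enumerate}
\item[(a)] both are congruent to $1$ modulo $q$, and have degree at most $m-2$ in each $v_i$;
\item[(b)] $P_m(0,\dots,0)=1+\binom{m-1}{2}q+O(q^2)$;
\item[(c)] $P_m(\xi/q,v_2,\dots,v_m)$ is a polynomial in $q,\xi,v_2,\dots,v_m$, congruent to $(1-\xi)^{m-2}$ modulo $q$;
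\item[(d)] $\Phi_2=1$ and, with $e_i$ the elementary symmetric polynomials,
\[
\Phi_3=\frac{1+q-qe_1+q^2e_3}{1-qe_2+q(1+q)e_3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The product of $P_m$ and the Vandermonde determinant is an antisymmetric polynomial, so $P_m$ is a symmetric polynomial. The sum in (\ref{eq:P}) is $(-1)^{m-1}$ times the divided difference at $v_1,\dots,v_m$ of
\[
\varphi(y)=\frac{(1-y)^{m-1}(1-qy)^{m-2}(1-qy^2)}{\prod_j(1-qv_jy)}.
\]
At $q=0$ the sum is therefore $1$. When all $v_i$ are $0$ it is
\[
(-1)^{m-1}[y^{m-1}]\varphi=1+\Big((m-1)(m-2)-\tbinom{m-1}{2}\Big)q+O(q^2),
\]
which gives (b). As $v_1\to\infty$ we have $qv_1\cdots v_mP_m/\Delta_m\to-1$, only the term $i=1$ contributing. This gives the degree bounds in (a). For (c), put $v_1=\xi/q$ and let $q\to0$. The term $i=1$ of $P_m$ tends to $(1-\xi)^{m-2}$ and the others tend to $0$. Part (d) is a direct calculation.
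\end{proof}

\begin{theorem}
\label{th:product}
For every arch system $A$,
\begin{equation}
\label{eq:product}
v_A=q^{|A|}\prod \Phi_m(v_{a_1},\dots,v_{a_m}),
\end{equation}
where the product is over the large families $(a_1,\dots,a_m)$ of $A$. Two systems are Wilf-equivalent if and only if they have the same size and the same product.
\end{theorem}

\begin{proof}
Since $\Phi_2=1$, it suffices to prove that
\begin{equation}
\label{eq:rec}
v_{\arch{A}}=qv_A,\qquad
v_{a_1\cdots a_m}=v_{a_1}\cdots v_{a_m}\Phi_m(v_{a_1},\dots,v_{a_m})\quad(m\ge2).
\end{equation}
A system avoids $\arch{A}$ exactly when the contents of each of its atoms avoid $A$. So $F_{\arch{A}}=1/(1-tF_A)$, which is the first identity.

For the second we use greedy matching, as in \cite{AB,AJO2}. Consider all words in the letters $\up$ and $\dn$, read as opening and closing parentheses. The matched pairs of a word form an arch system, so it makes sense to say that a word contains an atom $a$. Call it \emph{$a$-minimal} if it contains $a$ but no proper prefix does. A word contains $A=a_1\cdots a_m$ if and only if it factors as $W_1\cdots W_mW$ with each $W_i$ being $a_i$-minimal, and this factorisation is unique.

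We add up words in the ring of formal sums $\sum c_{ij}\dn^i\up^j$, with $c_{ij}\in\Q[[t]]$ and the relation $\up\dn=t$. Let $\cL$ extract the coefficient $c_{00}$. Then $\cL$ sends a Dyck word with $n$ arches to $t^n$, and any other word to $0$. With $\sigma=1-\up-\dn$, the sum of all words is $\sigma^{-1}$, and $\cL(\sigma^{-1})=C$.

Let $a=\arch{A'}$, $x=F_a$ and $y=1/x+tx-1$. Cutting at the unmatched letters shows that the $a$-minimal words are the words
\[
X_0\,\dn X_1\cdots\dn X_i\;\up X_{i+1}\cdots\up X_{i+j}\;\up Z\dn\qquad(i,j\ge0),
\]
where the $X_l$ and $Z$ are Dyck words avoiding $a$, and $Z$ contains $A'$. The factors $\up Z\dn$ add up to $t(x-F_{A'})=y$. Since $(1-x\up)(1-x\dn)=x(y+\sigma)$, the $a$-minimal words add up to
\[
xy\,(1-x\dn)^{-1}(1-x\up)^{-1}=y\,(y+\sigma)^{-1}.
\]
The same factorisation shows that $\cL((y+\sigma)^{-1})=x$. Writing $x_i,y_i$ for the series attached to $a_i$, we have
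\begin{equation}
\label{eq:L}
C-F_A=\cL\Big(\frac1\sigma\prod_{i=1}^m\frac{y_i}{y_i+\sigma}\Big).
\end{equation}

To evaluate the right side, extend the coefficients to $\Q[[q,v_1,\dots,v_m]]$ and take
\begin{equation}
\label{eq:y}
x_i=(1+q)\frac{1-v_i}{1-qv_i},\qquad\text{so that}\qquad
y_i=\frac{(1-q)^2}{1+q}\cdot\frac{v_i}{(1-v_i)(1-qv_i)}.
\end{equation}
The $y_i$ are now distinct. By partial fractions the right side of (\ref{eq:L}) equals $\sum_i(C-x_i)\prod_{j\ne i}y_j/(y_j-y_i)$. Also
\[
\frac{y_j}{y_j-y_i}=\frac{v_j(1-v_i)(1-qv_i)}{(v_j-v_i)(1-qv_iv_j)}.
\]
So after multiplication by $q/(1-q^2)$ the right side of (\ref{eq:L}) is
\begin{equation}
\label{eq:lagrange}
\sum_{i=1}^m\frac{qv_i}{1-qv_i}\prod_{j\ne i}\frac{y_j}{y_j-y_i}=\frac{q\,v_1\cdots v_mP_m}{\Delta_m}.
\end{equation}
In the last expression we may put $v_i=v_{a_i}$, whether or not these are distinct. By (\ref{eq:v}) the result is $qv_A/(1-qv_A)$, and solving for $v_A$ gives (\ref{eq:rec}).
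\end{proof}

The main theorem of \cite{AB} is a consequence. The first two rules preserve $v$ by (\ref{eq:rec}), the third by the symmetry of $\Phi_m$, and both sides of the fourth have $v=qv_av_bv_c$. Lemma~\ref{le:P} also gives the following.

\begin{observation}
\label{ob:defect}
If $A$ has defect $k$, then $v_A$ is a rational function of $q$ and $v_A=q^{|A|}(1+kq+O(q^2))$. Hence Wilf-equivalent systems have the same defect.
\end{observation}

\section{A converse for almost all cohorts of given defect}
\label{sec:converse}

Say that $A$ is \emph{$R$-generic} if all its large families have three members, and the sizes $n_1,\dots,n_r$ of its branches satisfy no equation $c_0+\sum c_in_i=0$ in which the $c_i$ are integers, not all zero, with $|c_i|\le R$.

\begin{theorem}
\label{th:converse}
For each $k\ge1$ there is an $R$ with the following property. If $A$ is $R$-generic of defect $k$, and $B$ is any arch system, then
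\[
A\simeq B\iff A\sim B.
\]
There are $\Theta(n^{3k})$ cohorts of size $n$ and defect $k$, and all but $O(n^{3k-1})$ of them are entire Wilf classes.
\end{theorem}

The plan is to replace the powers $q^{n_i}$ in the product formula by independent variables. Give the $i$th branch of $A$ a variable $X_i$. Working outwards, let $V_i$ be $X_i$ times the product of $\Phi_m(V_{j_1},\dots,V_{j_m})$ over the large families $(j_1,\dots,j_m)$ inside that branch. Let $\Pi_A(q,X)$ be the same product over all large families of $A$. Then $\Pi_A$ depends only on the skeleton, and it is a quotient of two polynomials congruent to $1$ modulo $q$. By Theorem~\ref{th:product},
\[
v_A=q^{|A|}\,\Pi_A(q,q^{n_1},\dots,q^{n_r}).
\]

\begin{lemma}
\label{le:quadratic}
Suppose that $A$ has $k$ large families, each with three members, and that $k_i$ of them lie inside branch $i$. In the expansion of $\log\big(\Pi_A/(1+q)^k\big)$ in powers of the $X_i$, the coefficient of $X_i$ is $\ell_i=-q(1+q)^{k_i-1}$. For $i\ne j$ the coefficient of $X_iX_j$ is
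\[
\begin{cases}
(q^{-1}+1+q)\,\ell_i\ell_j&\text{if the two branches belong to the same family,}\\
\ell_i\ell_j&\text{if one lies inside the other,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Up to terms of degree three, Lemma~\ref{le:P}(d) gives
\[
\log\frac{\Phi_3}{1+q}=-\frac{q}{1+q}\,e_1-\frac{q^2}{2(1+q)^2}\,e_1^2+qe_2 .
\]
The linear part of $V_i$ is $(1+q)^{k_i}X_i$, which gives the linear coefficients. It follows that, up to terms of degree three, $V_i=(1+q)^{k_i}X_i(1+\sum_j\ell_jX_j)$, the sum being over the branches strictly inside branch $i$. Substitute this and sum over the families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Let $A$ have branch sizes $\mathbf n=(n_1,\dots,n_r)$, where $r=3k$, and suppose that $A\simeq B$. By Observation~\ref{ob:defect}, $B$ has the same size and defect as $A$. So it has $s\le r$ branches, of sizes $n'_1,\dots,n'_s$ say, and we call their variables $Y_1,\dots,Y_s$. Let $Z(q,X,Y)$ be the polynomial obtained from $\Pi_A(q,X)-\Pi_B(q,Y)$ by multiplying by the two denominators. Give $q,X_i,Y_j$ the weights $1,n_i,n'_j$. Because $v_A=v_B$, the coefficients of the monomials of $Z$ of any given weight sum to zero.

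The monomials in $q,X,Y$ with rational exponents form a vector space over $\Q$, written multiplicatively. Let $\cE$ be the quotient space obtained by identifying monomials of $Z$ that have equal weight. The weight is well defined on $\cE$. In the group algebra $\Q[\cE]$, which is a domain, $Z$ vanishes. The two denominators do not, as we see by sending each monomial to $q^{\text{weight}}$. Hence
\begin{equation}
\label{eq:formal}
\Pi_A(q,X)=\Pi_B(q,Y)
\end{equation}
in the field of fractions of $\Q[\cE]$. For fixed $k$ there are finitely many possibilities for $Z$, and so for the relations defining $\cE$. We choose $R$ large in terms of this finite list.

The elements $q,X_1,\dots,X_r$ are independent in $\cE$. Otherwise they satisfy a dependence with bounded integer coefficients, and taking weights contradicts genericity.

Next, every $X_i$ lies in the span of $q,Y_1,\dots,Y_s$. If not, there is a linear form $\lambda$ on $\cE$ that vanishes on this span but not on every $X_i$. The derivation sending each monomial $M$ to $\lambda(M)M$ kills the right side of (\ref{eq:formal}). It sends the left side to $\sum_i\lambda(X_i)X_i\,\partial\Pi_A/\partial X_i$, which is non-zero because every $\ell_i$ is non-zero.

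It follows that $s=r$, so that all large families of $B$ have three members, and that $(q,X)$ and $(q,Y)$ are both bases of $\cE$. Write $Y_j=q^{b_j}X^{\mathbf e_j}$. The vectors $\mathbf e_j$ form a basis of $\Q^r$, and the pairs $(b_j,\mathbf e_j)$ come from a finite list. Taking weights gives $n'_j=b_j+\mathbf e_j\cdot\mathbf n$. If $\mathbf e_j\cdot\mathbf n\le0$ then $1\le n'_j\le b_j$, and this equation contradicts genericity. So $\mathbf e_j\cdot\mathbf n>0$ for all $j$.

We may therefore expand both sides of (\ref{eq:formal}) in one ring, that of series in the monomials $X^{\mathbf e}$ with finitely many terms below any given value of $\mathbf e\cdot\mathbf n$. The coefficients are rational functions in a root of $q$. By Lemma~\ref{le:quadratic} each $X_i$ occurs on the left, so it is a product of monomials $X^{\mathbf e_j}$. Likewise each $X^{\mathbf e_j}$ occurs on the right, so it is a product of variables $X_i$. Thus the matrix with rows $\mathbf e_j$ and its inverse both have non-negative integer entries, and it is a permutation matrix.

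After renumbering, $Y_i=q^{b_i}X_i$. Comparing the linear coefficients in Lemma~\ref{le:quadratic} gives $b_i=0$, so $n_i=n'_i$. Comparing the quadratic ones shows that the same pairs of branches share a family in $A$ and in $B$, and that the same pairs are nested. In a nested pair the inner branch is the smaller. So the skeletons agree, and $A\sim B$ by Observation~\ref{ob:skeleton}.

It remains to count. A cohort of size $n$ and defect $k$ is specified by one of finitely many skeletons and at most $3k$ branch sizes. So there are $O(n^{3k})$ such cohorts, of which $O(n^{3k-1})$ have no $R$-generic member. For the lower bound let $n\ge4k$, and choose $3k$ distinct positive integers not exceeding $n/(6k)$. Use them to form $k$ atoms $\arch{N_aN_bN_c}$, join these two at a time under new arches, and add outer arches to reach size $n$. The four rules preserve the multiset of branch sizes, so different sets of integers give different cohorts.
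\end{proof}

\section{The number of Wilf classes}
\label{sec:growth}

Let $\cV=\{v_a: a\text{ an atom}\}$. Since $v_{\arch{A}}=qv_A$, exactly $w_{n-1}$ elements of $\cV$ come from atoms of size $n$, and $w_n$ is non-decreasing. Put $W(z)=\sum_{n\ge1}w_{n-1}z^n$ and
\begin{align*}
\Sigma(z)&=\Big(\frac{1}{(1-z)(1-z^2)(1-z^3)}-1\Big)\prod_{n\ge4}(1+w_{n-1}z^n)-z-z^2-z^3,\\
\Lambda(z)&=z\,\big(1+z+zW(z)\big)\,\Sigma(z).
\end{align*}

\begin{theorem}
\label{th:growth}
The limit $\omega=\lim w_n^{1/n}$ exists, and $\omega\ge1/z$ whenever $0<z<1$ and $1<\Lambda(z)\le\infty$. In particular
\[
2.36<\omega\le\gamma .
\]
Equality holds on the right if and only if Conjecture~\ref{co:AB} is true.
\end{theorem}

The series $\Lambda$ counts certain ways of enlarging an atom, which we call letters. The next three subsections show that different sequences of letters, suitably punctuated, lead to inequivalent atoms. The theorem is deduced in the fourth.

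\subsection{Contexts as rational maps}

Let $\ord$ be the order of vanishing at $q=0$, extended to an algebraic closure $\overline K$ of $K=\Q(q)$. Put
\[
\D=\{x\in\overline K:\ord x\ge0\},\qquad \cO=\D\cap K,
\]
and write $x\equiv y$ if $\ord(x-y)>0$. An atom of size $n$ has $v_a\in q^n(1+q\cO)$.

A \emph{contraction of size} $L\ge0$ is a rational function $g(v)=q^Lv\,G_1(v)/G_2(v)$ with $G_1,G_2\in1+q\cO[v]$. Contractions are closed under composition, and their sizes add. A contraction has no pole in $\D$, and for $x,y\in\D$ it satisfies
\begin{equation}
\label{eq:iso}
\ord(g(x)-g(y))=L+\ord(x-y),\qquad \ord g'(x)=L .
\end{equation}
In particular it is injective and unramified on $\D$.

Let $\cM=\{1,q\}\cup q\cV$. Multiplication by an element of $\cM$ is a contraction. It maps $\cV$ into itself, since it corresponds to replacing an atom $a$ by $a$, $\arch{a}$ or $\arch{ab}$. For a multiset $S=\{s_1,\dots,s_d\}$ of $d\ge2$ elements of $\cV$, with product $p$, define
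\[
f_S(v)=q\,p\,v\,\Phi_{d+1}(v,s_1,\dots,s_d).
\]
This is a contraction of size $1+\ord p$. It too maps $\cV$ into itself, and corresponds to $a\mapsto\arch{ab_1\cdots b_d}$, where $v_{b_j}=s_j$.

\begin{lemma}
\label{le:f}
The map $f_S$ has degree $d$ and fixes $\infty$. Furthermore:
\begin{enumerate}
\item[(a)] $f_S(\xi/q)=p\,\xi P(\xi)/Q(\xi)$, where $P,Q\in\cO[\xi]$ have degree at most $d-1$ and reduce modulo $q$ to $(1-\xi)^{d-1}$ and $1$ respectively.
\item[(b)] The roots $\xi_1,\dots,\xi_{d-1}$ of $P$ satisfy $\xi_l\equiv1$, and with $\zeta=1/(qv)$,
\[
1-\frac1{f_S(v)}=\frac{\prod_{j=1}^d(1-\zeta/s_j)}{\prod_{l=1}^{d-1}(1-\xi_l\zeta)}
\]
in lowest terms.
\item[(c)] $f_S(v)-f_S(1/(qv))$ vanishes to order at least $d-1$ at $v=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P(\xi)=P_{d+1}(\xi/q,S)$ and
\[
Q(\xi)=Q_{d+1}(\xi/q,S)=\Delta_d(S)\prod_j(1-s_j\xi)+p\,\xi P(\xi).
\]
Lemma~\ref{le:P} gives (a), and hence $f_S(\infty)=\infty$ and $\xi_l\equiv1$. The expression for $Q$ shows that the two sides of (b) are proportional, and both equal $1$ at $\zeta=0$. There is no cancellation because $\ord s_j>0=\ord\xi_l$. So the degree is $d$.

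For (c), note that $U=f_S/(1-f_S)$ is given by (\ref{eq:lagrange}) with $v_1=v$, and regard the $s_j$ for the moment as indeterminates. By (\ref{eq:y}), $y_1$ is unchanged by $v\mapsto1/(qv)$. So only the first term of (\ref{eq:lagrange}) changes, and
\[
U(v)-U\Big(\frac1{qv}\Big)=\Big(\frac{qv}{1-qv}+\frac1{1-v}\Big)\prod_{j=1}^d\frac{s_j(1-v)(1-qv)}{(s_j-v)(1-qs_jv)} .
\]
This identity specialises to the given $s_j$, and the right side vanishes to order $d-1$ at $v=1$. Since $f_S$ is finite at $1$ and at $1/q$, (c) follows.
\end{proof}

\begin{definition}
A multiset $S$ as above is \emph{admissible} if it contains at least one of $q,q^2,q^3$, and its members of order at least $4$ have pairwise distinct orders. A \emph{letter} is a pair $(\beta,S)$ with $\beta\in\cM$ and $S$ admissible. It acts as the contraction $\beta f_S$. A \emph{word} is a finite sequence of letters, acting by composition.
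\end{definition}

The only elements of $\cV$ of order at most $3$ are $q,q^2,q^3$. So in an admissible multiset, members of the same order are equal. The series $\Sigma$ counts admissible multisets by $\ord p$, and $\Lambda$ counts letters by size.

\subsection{Separating words}

\begin{proposition}
\label{pr:free}
Distinct words act as distinct rational functions.
\end{proposition}

\begin{proof}
We prove by induction on length that if $g(\beta v)=\tilde g(\tilde\beta v)$, for words $g,\tilde g$ and $\beta,\tilde\beta\in\cM$, then the words are the same and $\beta=\tilde\beta$. If one word is empty then, by degree, so is the other, and the claim is clear. Otherwise write $g=G\circ f_S$ and $\tilde g=\tilde G\circ f_T$, and put $\lambda=\beta/\tilde\beta$. Then
\begin{equation}
\label{eq:peel}
G(f_S(\lambda v))=\tilde G(f_T(v)).
\end{equation}
It suffices to show that $\lambda=1$ and $S=T$. For then $G=\tilde G$, and each of these is a shorter word composed with a multiplier from $\cM$.

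\emph{The inner maps are proportional.}
By Lemma~\ref{le:f}(a), $f_S$ maps $q^{-1}\D$ into $p\D$. Conversely, for $b\in p\D$ all solutions of $f_S(v)=b$ lie in $q^{-1}\D$, because $\xi P-(b/p)Q$ has coefficients in $\D$ and a leading coefficient of order $0$. The same holds for $f_T$. By (\ref{eq:iso}), the zeros of the right side of (\ref{eq:peel}) in $q^{-1}\D$ are those of $f_T$. So the greatest order of a zero other than $0$ is $-1$. On the left side it is $-1-\ord\lambda$. Hence $\ord\lambda=0$, and so $\lambda\in1+q\cO$.

Now let $v_0$ be $0$ or $1$. Consider the points of $q^{-1}\D$, with multiplicities, at which the function (\ref{eq:peel}) takes the same value as at $v_0$. They form the whole fibre of $f_T$ through $v_0$, and also the whole fibre of $f_S(\lambda v)$ through $v_0$. Therefore
\[
\frac{f_S(\lambda v)}{f_S(\lambda v)-f_S(\lambda)}\qquad\text{and}\qquad\frac{f_T(v)}{f_T(v)-f_T(1)}
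\]
have the same zeros and poles. Both equal $1$ at $\infty$, so they are equal. Thus $f_S(\lambda v)=\kappa f_T(v)$ for some $\kappa\in K$, and $|S|=|T|=d$.

\emph{We have $\lambda=1$.}
Let $\theta=v\,d/dv$ and
\[
\psi(\xi)=p^{-1}\big((\theta^{d-2}f_S)(\xi/q)-(-1)^d(\theta^{d-2}f_S)(\xi)\big).
\]
Lemma~\ref{le:f}(c) for $f_S$ gives $\psi(1)=0$, and for $f_T$ it gives $\psi(\lambda)=0$. By Lemma~\ref{le:f}(a), $\psi$ is a quotient of polynomials in $\cO[\xi]$, whose denominator reduces modulo $q$ to $1$ and whose numerator reduces to
\[
(\xi\,d/d\xi)^{d-2}\big(\xi(1-\xi)^{d-1}\big).
\]
This polynomial has a simple zero at $1$. So $\psi$ has at most one zero in $1+q\cO$, and $\lambda=1$.

\emph{We have $S=T$.}
Since $f_S=\kappa f_T$, the two maps have the same poles. By Lemma~\ref{le:f}(b), the values of $\zeta$ at the $d$ poles of $f_S$ add up to $\sum_js_j-p\prod_l\xi_l$. Every $s_j$ has leading coefficient $1$, so the order of this sum is $\min_j\ord s_j$. Hence $S$ and $T$ have the same least order. By admissibility they share a member $s\in\{q,q^2,q^3\}$. Both maps take the value $1$ at $\zeta=s$, so $\kappa=1$. Finally, each of $S$ and $T$ is the multiset of values of $\zeta$ at which this map equals $1$.
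\end{proof}

\subsection{Separating values}

Distinct words might still send some atom to the same element of $\cV$. To exclude this we first locate the critical values.

\begin{lemma}
\label{le:crit}
If $S$ is admissible, then every critical value of $f_S$ lies in $\D$.
\end{lemma}

\begin{proof}
Suppose that $f_S(v)\notin\D$, where $v$ or $f_S(v)$ may be $\infty$. Then $v\notin q^{-1}\D$, so $\ord\zeta>0$. Let $E(\zeta)$ be the function in Lemma~\ref{le:f}(b). We have $E(\zeta)\equiv1$, and so $\prod_j(1-\zeta/s_j)\equiv1$. We must show that
\[
\frac{E'(\zeta)}{E(\zeta)}=\sum_j\frac1{\zeta-s_j}+\sum_l\frac{\xi_l}{1-\xi_l\zeta}
\]
is non-zero. The second sum lies in $\D$, while every term of the first has negative order. So it is enough to show that $\ord(\zeta-s)$ is maximised by just one value $s\in S$, possibly a repeated one.

If $\zeta/s\equiv1$ for some $s\in S$, then $\ord(\zeta-s)>\ord\zeta\ge\ord(\zeta-s')$ for each $s'\in S$ of a different order. Otherwise every factor $1-\zeta/s_j$ has order at most $0$, and hence exactly $0$. Then $\ord(\zeta-s_j)=\ord s_j$ for all $j$. In both cases the maximisers have the same order, so they are equal.
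\end{proof}

Fix a finite collection of admissible multisets that includes $\{q,q\}$. Let $\cG$ be the monoid generated by the corresponding maps $f_S$ and by the multipliers in $\cM$. Choose a positive integer $c$ bounding the orders of the non-zero critical values of these $f_S$. A critical value of $g_1\circ g_2$ is either a critical value of $g_1$ or the image under $g_1$ of a critical value of $g_2$. So Lemma~\ref{le:crit} and (\ref{eq:iso}) give the following.

\begin{observation}
\label{ob:crit}
If $g\in\cG$ has size $L$, then each critical value of $g$ is either $0$ or an element of $\D$ of order at most $L+c$.
\end{observation}

The quadratic map
\[
h(v)=f_{\{q,q\}}(v)=q^3v\,\frac{1+2q-q(1+q+q^2)v}{1+q+q^2-q^2(2+q)v}
\]
has critical points $q^{-2}$ and $(1+2q)/(2q+q^2)$, with critical values $1$ and $q^2(1+2q)^2/(2+q)^2$. Hence $H=q^{c+1}\,(h\circ h)\in\cG$ has degree $4$ and exactly four critical values, of orders $c+1$, $c+3$, $c+4$ and $c+6$. We shall use $J=H\circ H$ as punctuation between words.

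We need the Mordell conjecture over function fields, proved by Manin and Grauert \cite{Manin,Grauert}; see also Samuel \cite{Samuel}. In the following form it includes the isotrivial case.

\begin{theorem}[\cite{Manin,Grauert,Samuel}]
\label{th:mordell}
Let $K'$ be a finite extension of $\overline\Q(q)$, and let $Y$ be a smooth projective geometrically irreducible curve of genus at least $2$ over $K'$. Then $Y(K')$ has bounded height. That is, the values in $K'$ that a fixed rational function on $Y$ takes on $Y(K')$ have bounded degree.
\end{theorem}

\begin{lemma}
\label{le:mobius}
Let $g,\tilde g\in\cG$ have the same size. There is an $n_0$ such that, if $g(H(x))=\tilde g(H(\tilde x))$ for some $x,\tilde x\in\cV$ with $\ord x>n_0$, then $g=\tilde g\circ\mu$ for a M\"obius transformation $\mu$ which maps $\D$ into $\D$ and preserves $\ord$ there.
\end{lemma}

\begin{proof}
Let $L$ be the common size, and let $X$ be an irreducible component over $\overline K$ of the curve $g(y)=\tilde g(\tilde y)$. Suppose that the projection $\pi$ from the normalisation of $X$ to the $y$-line has degree $e\ge2$. If $y$ is a branch point of $\pi$, then $g(y)$ is a critical value of $\tilde g$. If $y$ is a critical value of $H$, then $g(y)$ is non-zero and has order greater than $L+c$. By Observation~\ref{ob:crit}, the covers $\pi$ and $H$ of the $y$-line have disjoint sets of branch points.

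The intersection of their Galois closures is then an unramified cover of the projective line, so it is trivial. Hence the curve $Y=\{(x,\tilde y):(H(x),\tilde y)\in X\}$ is irreducible. It has degree $e$ over the $x$-line. The total ramification of $\pi$ is at least $2e-2$, and each branch point of $\pi$ has four preimages under $H$. By the Riemann--Hurwitz formula,
\[
2\,\mathrm{genus}(Y)-2\ge-2e+4(2e-2)>0 .
\]
Apply Theorem~\ref{th:mordell} to the normalisation of $Y$ over a field of definition. Since $Y$ has finitely many singular points, the degree of $x$ is bounded over all $(x,\tilde y)\in Y\cap K^2$. For $x\ne0$ this degree is at least $\ord x$.

The same argument applies to the other projection, and $\ord\tilde x=\ord x$ under the hypothesis of the lemma. There are finitely many components. So if $n_0$ is large, the point $(y,\tilde y)=(H(x),H(\tilde x))$ lies on a component both of whose projections have degree $1$. This is the graph of a M\"obius transformation $\mu$ with $g=\tilde g\circ\mu$ and $\mu(y)=\tilde y$.

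Since $\tilde g(\infty)=\infty$ and $g$ has no pole in $\D$, the pole of $\mu$ is outside $\D$. Therefore
\[
\mu(y+\varepsilon)=\tilde y+\frac{\mu'(y)\,\varepsilon}{1+b\varepsilon}\qquad\text{with }\ord b>0 .
\]
The chain rule and (\ref{eq:iso}) give $\ord\mu'(y)=0$. So $\mu(\D)\subseteq\D$, and then (\ref{eq:iso}) applied to $g=\tilde g\circ\mu$ shows that $\mu$ preserves $\ord$ on $\D$.
\end{proof}

\begin{proposition}
\label{pr:cancel}
Let $g,\tilde g\in\cG$ have the same size. There is an $n_0$ such that, if $g(J(x))=\tilde g(J(\tilde x))$ for some $x,\tilde x\in\cV$ with $\ord x>n_0$, then $g=\tilde g$ and $x=\tilde x$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:mobius} to $g,\tilde g$ at the points $H(x),H(\tilde x)$, and to $g\circ H,\tilde g\circ H$ at the points $x,\tilde x$. We obtain $\mu$ and $\nu$ with
\[
g=\tilde g\circ\mu,\qquad g\circ H=\tilde g\circ H\circ\nu .
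\]
As $\tilde g$ is injective on $\D$, we have $\mu\circ H=H\circ\nu$ on $\D$, and hence identically. So $\mu$ permutes the four critical values of $H$. These have distinct orders, so $\mu$ fixes each of them and is the identity. Thus $g=\tilde g$, and $x=\tilde x$ by (\ref{eq:iso}).
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{th:growth}: the limit and its bounds]
Suppose that $0<z<1$ and $\Lambda(z)>1$. Choose a finite set of letters whose contributions to $\Lambda(z)$ already add up to more than $1$. Define $\cG$ and $J$ from their multisets together with $\{q,q\}$, and let $j$ be the size of $J$. If $u_L$ is the number of words of size $L$ in these letters, then $\sum u_Lz^L$ diverges. So $\limsup u_L^{1/L}\ge1/z$.

Fix $L$, and take an integer $n_0$ that serves in Proposition~\ref{pr:cancel} for all pairs of these $u_L$ words. For any $k$ such words $g_1,\dots,g_k$ form
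\[
(g_1\circ J\circ g_2\circ J\circ\dots\circ g_k\circ J)(q^{n_0+1})\in\cV .
\]
By Proposition~\ref{pr:cancel} this element determines the functions $g_1,g_2,\dots,g_k$ in turn, and by Proposition~\ref{pr:free} it determines the words. Hence $w_{k(L+j)+n_0}\ge u_L^k$ for all $k$. Since $w_n$ is non-decreasing, $\liminf w_n^{1/n}\ge u_L^{1/(L+j)}$. The number $j$ does not depend on $L$, so
\begin{equation}
\label{eq:liminf}
\liminf w_n^{1/n}\ge1/z .
\end{equation}

Take $z=0.4237$ and keep only the terms supplied by (\ref{eq:data}). Then
\begin{gather*}
W(z)>1.097,\qquad\prod_{n=4}^{16}(1+w_{n-1}z^n)>1.507,\\
\frac1{(1-z)(1-z^2)(1-z^3)}>2.2889,\qquad z+z^2+z^3<0.6793 .
\end{gather*}
So $\Lambda(z)>0.8\times1.263>1$, and $\liminf w_n^{1/n}\ge1/0.4237>2.36$.

In particular the radius of convergence $\rho_W$ of $W$ is less than $1$. For $\rho_W<z<1$ we have $\Lambda(z)=\infty$. So (\ref{eq:liminf}) gives $\liminf w_n^{1/n}\ge1/\rho_W=\limsup w_n^{1/n}$, and the limit exists. The bound $\omega\le\gamma$ is that of \cite{AB}.
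\end{proof}

\begin{remark}
Observation~\ref{ob:defect} and Lemma~\ref{le:P}(d) distinguish $N_3$ from ${\bullet}{\bullet}{\bullet}$, and they distinguish the four systems $N_4$, $\arch{{\bullet}{\bullet}{\bullet}}$, ${\bullet}{\bullet}N_2$ and ${\bullet}{\bullet}{\bullet}{\bullet}$. So $w_3\ge2$ and $w_n\ge4$ for $n\ge4$. These inequalities alone give $\Lambda(0.4545)>1.01$, and hence $\omega>2.2$ without the use of (\ref{eq:data}).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:growth}: the case of equality]
Let $\mathsf A(z)$ count, by size, the cohorts that contain an atom. We recall from \cite[Section 5]{AB} that $\mathsf A=\mathcal F(\mathsf A)$, where
\[
\mathcal F(Y)=z+zY+z^{-1}M_{\ge2}\big(z^2M_{\ge3}(Y)\big)+zM_{\ge3}(Y)
\]
and $M_{\ge i}$ is the P\'olya operator for multisets with at least $i$ members. The four terms count a single arch, an arch over an atom, a binary tree of at least two large atoms, and a large atom. It is also shown there that the coefficients of $\mathsf A$ are $\Theta(n^{-3/2}\gamma^n)$. So Conjecture~\ref{co:AB} implies $\omega=\gamma$, and $\tau=\mathsf A(\rho)$ is finite at $\rho=1/\gamma$.

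Suppose that the conjecture fails, and let $m$ be the first degree in which $W$ and $\mathsf A$ differ. By (\ref{eq:rec}), the Wilf class of an atom of any of the four kinds depends only on the Wilf classes of the smaller atoms from which it is built. So $W\le\mathcal F(W)$ coefficientwise. In degree $m$ the series $\mathcal F(W)$ agrees with $\mathsf A$, and therefore $W+z^m\le\mathcal F(W)$.

Now $\mathcal F(Y)$ is a series with non-negative coefficients in $z,Y(z),Y(z^2),\dots$, and it is divisible by $z$. Let $\phi(z,y)$ be the result of substituting $y$ for $Y(z)$, and $\mathsf A(z^i)$ for $Y(z^i)$ when $i\ge2$. Then $W+z^m\le\phi(z,W)$ coefficientwise. The function $\phi$ is finite and continuous for $0\le z<\sqrt\rho$ and $y\ge0$, and $\phi(\rho,\tau)=\tau$. Let $W_n$ be the truncation of $W$ after degree $n$. By continuity there is a $z>\rho$ with $W_m(z)\le\tau$ and $\phi(z,\tau)-z^m\le\tau$. By induction, for all $n\ge m$,
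\[
W_{n+1}(z)\le\phi(z,W_n(z))-z^m\le\tau .
\]
So $W(z)$ converges, and $\omega\le1/z<\gamma$.
\end{proof}

\section{The largest cohort}
\label{sec:largest}

The main cohort of size $n$ is counted by the $n$th Motzkin number, so it has at most $3^n$ members. It is conjectured in \cite[Section 6.1]{AB} to be larger than every other cohort when $n\ge3$. This fails for all large $n$.

\begin{theorem}
The largest cohort of size $n$, and hence also the largest Wilf class, has $4^{n-o(n)}$ members.
\end{theorem}

\begin{proof}
Fix $\ell$ and put $k=\lfloor n/(\ell+2)\rfloor$. For atoms $b_1,\dots,b_k$ of size $\ell+1$, form
\[
\arch{b_1\arch{b_2\cdots\arch{b_k}\cdots}}
\]
and add outer arches to reach size $n$. This gives $\Cat_\ell^{\,k}$ distinct systems. By Observation~\ref{ob:skeleton} the cohort depends only on the multiset of the $b_i$, for which there are at most $(k+1)^{\Cat_\ell}$ choices. So some cohort has at least $\Cat_\ell^{\,k}/(k+1)^{\Cat_\ell}$ members. The $n$th root of this number tends to $\Cat_\ell^{1/(\ell+2)}$, which in turn tends to $4$ as $\ell\to\infty$. The upper bound is $\Cat_n\le4^n$.
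\end{proof}

\section{Conclusions and open problems}

Conjecture~\ref{co:AB} remains open. By Theorem~\ref{th:growth}, a single counterexample would force $\omega<\gamma$, so closing the gap between our bounds from below is as hard as the conjecture itself. The gap can be narrowed by computation, since any better lower bound on a value $w_n$ can be inserted into $\Lambda$. The bounds obtained from the exact values $w_1,\dots,w_n$ converge to $\omega$ as $n\to\infty$, because $\Lambda$ diverges beyond $1/\omega$.

By Theorem~\ref{th:product}, a counterexample would be a multiplicative relation among the rational functions $\Phi_m(v_{a_1},\dots,v_{a_m})$. The simplest case that we cannot decide is that of three nests. Are the functions
\[
\frac{1+q-q^{a+1}-q^{b+1}-q^{c+1}+q^{a+b+c+2}}{1-q^{a+b+1}-q^{a+c+1}-q^{b+c+1}+q^{a+b+c+1}+q^{a+b+c+2}},\qquad 1\le a\le b\le c,
\]
multiplicatively independent?

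Finally, our lower bound needs only that contexts act on generating functions by rational maps whose zeros and critical values can be located. It would be interesting to know whether this happens in other classes with a tree-like decomposition, and whether it gives lower bounds to set against the Wilf collapses of \cite{AJO1,AJO2}.

\end{document}
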